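\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\title{Non-central limit theorems for sojourn measures\\ by Fatou's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the non-central limit theorem of Leonenko and Olenko for strongly dependent random fields and their sojourn measures. Convergence of the Wiener--It\^o kernels is deduced from convergence of variances by Fatou's lemma, so that no majorant, truncation or tightness estimate is needed in the frequency domain. All Hermite ranks and all bounded observation windows are covered. Student and Fisher--Snedecor fields are treated for constant and moving levels at once.
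\end{abstract}

\section{Introduction}

The volume of the region where a random field exceeds a threshold is a basic statistic of a random image. In brain imaging, for instance, the field is often a map of $t$ or $F$ statistics, see \cite{adl,wor}. When correlations decay slowly, this volume need not be asymptotically normal. The phenomenon was discovered for quadratic functionals by Rosenblatt \cite{ros}, and its general theory is due to Taqqu \cite{ta0,ta2} and to Dobrushin and Major \cite{dob}.

Leonenko and Olenko \cite{lo} found the limit laws of sojourn measures of Student and Fisher--Snedecor fields. Their main result is a non-central limit theorem for strongly dependent fields. It consists of a reduction to the leading Hermite term (Theorem~4 of \cite{lo}) and the convergence of Hermite functionals to multiple Wiener--It\^o integrals (Theorem~5). It yields a normal limit for Student fields (Theorem~6) and a Rosenblatt-type limit for Fisher--Snedecor fields (Theorem~7). For later developments consult \cite{anh,duk,maj2,oo}. The central limit theorems of \cite{lo} for weakly dependent fields are a separate matter and are not discussed here.

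The difficult step is the second one. The rescaled spectral kernels clearly converge pointwise, but convergence in $\mathbf L_2$ is required. In \cite{dob}, see also \cite{maj}, one proves vague convergence of the rescaled spectral measures, a tightness property at high frequencies, and a limit lemma for integrals with respect to varying random measures. In \cite{lo} one splits the frequency space into $2^\kappa$ regions, where $\kappa$ is the Hermite rank, constructs a majorant on each, and proves its integrability by a recursion. For $\kappa=2$ one can use Fredholm determinants \cite{lrt} or cumulants \cite{lmnp} instead. These methods do not extend to higher ranks, and identifying their limit with the Wiener--It\^o integral is an additional step.

The aim of this paper is to show that none of these steps is needed. The squared norm of the rescaled kernel is, up to the factor $\kappa!$, a variance, and its limit has already been found in the reduction step. By monotone convergence, this limit equals the squared norm of the limit kernel. Pointwise convergence together with convergence of norms gives convergence in $\mathbf L_2$. Two smaller simplifications are also made. The remainder in the reduction step is bounded by a single non-integer power of the covariance, and the Fisher--Snedecor coefficients are obtained by one differentiation.

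The ingredients are classical, and the contribution lies in combining them. The passage from norms to $\mathbf L_2$ convergence is the lemma of Riesz \cite{rie} and Scheff\'e \cite{sch}, whose one-line proof is included. The scheme of reduction followed by spectral rescaling comes from \cite{dob,ta0}. The tightness proof in \cite{dob} uses the Fourier transform of the squared modulus of the kernel, and identity (\ref{norm}) below is its value at the origin. Writing $\|x\|^{-\alpha}$ as a mixture of Gaussians is the usual way to find its Fourier transform, see \cite{lieb}, Theorem~5.9. Apart from measure theory, we use only the orthogonality of Hermite polynomials, the isometry and It\^o's formula for multiple integrals, and Potter's bound. All are stated below. No result of \cite{lo} is used.

The paper is arranged as follows. Sections~\ref{s2}--\ref{s4} fix the notation and recall the standard facts. Section~\ref{s5} states the results and matches them with those of \cite{lo}. Section~\ref{s6} contains all proofs, and Section~\ref{s7} some closing comments.

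Throughout, random fields are real-valued, measurable and mean-square continuous. We write $|\cdot|$ for the Lebesgue measure of a set, $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for the $\mathbf L_2$ norm with respect to Lebesgue measure, and $\chi$ for an indicator. Positive constants $C$ do not depend on $r$ and may change from line to line.

\section{Sojourn measures}\label{s2}

Let $\Delta\subset\R^d$ be a bounded Borel set with $|\Delta|>0$, and let $\Delta(r):=\{rx: x\in\Delta\}$, $r>0$. The convex windows of \cite{lo} are a particular case.

\begin{definition}
The sojourn measure, or first Minkowski functional, of a field $S(x)$, $x\in\R^d$, above the level $a(r)$ is
\[
M_r\{S\}:=\int_{\Delta(r)}\chi\bigl(S(x)>a(r)\bigr)\dd x .
\]
\end{definition}

For a homogeneous field, $\E M_r\{S\}=|\Delta|r^d\,\Pp\{S(0)>a(r)\}$. Variances will be expressed through the integrals
\[
J[b]:=\int_\Delta\int_\Delta b(\|x-y\|)\dd x\dd y,\qquad
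J_\tau:=\int_\Delta\int_\Delta\|x-y\|^{-\tau}\dd x\dd y .
\]
Since $\Delta$ is bounded, $0<J_\tau<\infty$ for $0<\tau<d$.

\section{Hermite expansions and Wiener--It\^o integrals}\label{s3}

The Hermite polynomials are defined by $\ee^{tu-t^2/2}=\sum_{k\ge0}H_k(u)t^k/k!$. Let $N_k$ be the set of tuples $\nu=(k_1,\dots,k_p)$ of non-negative integers with sum $k$. Put $\nu!:=\prod_jk_j!$ and $e_\nu(w):=\prod_jH_{k_j}(w_j)$, $w\in\R^p$. Let $\phi$ be the standard normal density on $\R^p$. Every $G\in\mathbf L_2(\R^p,\phi(w)\dd w)$ has the orthogonal expansion
\[
G=\sum_{k\ge0}\sum_{\nu\in N_k}\frac{C_\nu}{\nu!}\,e_\nu,\qquad
C_\nu:=\int_{\R^p}G(w)e_\nu(w)\phi(w)\dd w .
\]
We write $\sigma_k^2:=\sum_{\nu\in N_k}C_\nu^2/\nu!$, so that $\sum_{k\ge0}\sigma_k^2=\int G^2\phi\dd w$.

\begin{definition}
The function $G$ has Hermite rank $\kappa\ge1$ if $\sigma_0=\dots=\sigma_{\kappa-1}=0$ and $\sigma_\kappa\ne0$.
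\end{definition}

Let $\eta(x)=[\eta_1(x),\dots,\eta_p(x)]'$ consist of independent zero-mean Gaussian fields with a common covariance $B(\|x-y\|)$, where $B(0)=1$. For $s,t\in\R^p$,
\[
\E\,\ee^{\langle s,\eta(x)\rangle-\|s\|^2/2}\,\ee^{\langle t,\eta(y)\rangle-\|t\|^2/2}=\ee^{\langle s,t\rangle B(\|x-y\|)} .
\]
Comparing coefficients gives
\begin{equation}\label{orth}
\E\,e_\nu(\eta(x))\,e_\mu(\eta(y))=\delta_\nu^\mu\,\nu!\,B^k(\|x-y\|),\qquad\nu\in N_k .
\end{equation}

Let $W$ be the complex Gaussian white noise on $\R^d$. The multiple Wiener--It\^o integral
\[
I_\kappa(q)=\int_{\R^{d\kappa}}'q(\lambda_1,\dots,\lambda_\kappa)\,W(\mathrm d\lambda_1)\cdots W(\mathrm d\lambda_\kappa)
\]
is defined for symmetric $q\in\mathbf L_2(\R^{d\kappa})$ with $q(-\lambda)=\overline{q(\lambda)}$. It is real, centred and linear in $q$, and the variables $I_1(\varphi)$ are jointly Gaussian. The isometry and It\^o's formula, see \cite{maj}, Chapter~4, state that
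\begin{equation}\label{ito}
\E I_\kappa(q)^2=\kappa!\,\|q\|_2^2,\qquad
H_\kappa(I_1(\varphi))=I_\kappa(\varphi^{\otimes\kappa})\quad\text{if }\|\varphi\|_2=1,
\end{equation}
where $\varphi^{\otimes\kappa}(\lambda_1,\dots,\lambda_\kappa):=\prod_j\varphi(\lambda_j)$.

\section{Student and Fisher--Snedecor models}\label{s4}

Both models are functions of the vector field $\eta$ of Section~\ref{s3}.

\begin{definition}
The Student field ($p=n+1$) and the Fisher--Snedecor field ($p=m+n$) are $T_n(x):=T(\eta(x))$ and $F_{m,n}(x):=F(\eta(x))$, where
\[
T(w):=\frac{w_1}{\sqrt{(w_2^2+\dots+w_{n+1}^2)/n}},\qquad
F(w):=\frac{(w_1^2+\dots+w_m^2)/m}{(w_{m+1}^2+\dots+w_{m+n}^2)/n}.
\]
\end{definition}

The density of $T_n(0)$ is proportional to $(1+u^2/n)^{-(n+1)/2}$. Hence
\begin{equation}\label{tailT}
\Pp\{T_n(0)>|a|\}\le C(1+|a|)^{-n},\qquad a\in\R .
\end{equation}
The density $h$ of $F_{m,n}(0)$ is given by
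\[
a\,h(a)=\frac{(ma/n)^{m/2}\,\Gamma((m+n)/2)}{(1+ma/n)^{(m+n)/2}\,\Gamma(m/2)\Gamma(n/2)},\qquad a>0 .
\]
The right-hand side is the constant $c_4(a,n,m)$ of \cite{lo}. For every fixed $a_0>0$ the formula shows that
\begin{equation}\label{tailF}
a\,h(a)\ge C^{-1}a^{-n/2},\qquad\Pp\{F_{m,n}(0)>a\}\le Ca^{-n/2},\qquad a\ge a_0 .
\end{equation}

\section{Non-central limit theorems for strongly dependent fields}\label{s5}

We first give the two general theorems and then apply them to the models of Section~\ref{s4}. The two assumptions are those of \cite{lo}.

\begin{assumption}\label{a1}
The components of $\eta(x)=[\eta_1(x),\dots,\eta_p(x)]'$, $x\in\R^d$, are independent homogeneous isotropic zero-mean Gaussian fields with the covariance function
\[
B(0)=1,\qquad B(z)=z^{-\alpha}L(z),\quad z>0,
\]
where $\alpha>0$ and $L$ varies slowly at infinity.
\end{assumption}

We always take $r$ so large that $B(r)>0$, and put $b_r(z):=B(rz)/B(r)$. The following lemma is the only place where a slowly varying function has to be estimated.

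\begin{lemma}\label{l1}
Under Assumption~\ref{a1}, $J[\,|b_r|^s]\to J_{\alpha s}$ as $r\to\infty$, for every real $s\in(0,d/\alpha)$. If such an $s$ is an integer, then also $J[b_r^s]\to J_{\alpha s}$.
\end{lemma}

Let $G_r\in\mathbf L_2(\R^p,\phi(w)\dd w)$, and let $C_\nu(r)$ and $\sigma_k^2(r)$ be the corresponding quantities of Section~\ref{s3}. Set
\[
K_r:=\int_{\Delta(r)}G_r(\eta(x))\dd x,\qquad
K_{r,k}:=\sum_{\nu\in N_k}\frac{C_\nu(r)}{\nu!}\int_{\Delta(r)}e_\nu(\eta(x))\dd x .
\]

\begin{theorem}\label{t1}
Let Assumption~\ref{a1} hold with $\alpha\in(0,d/\kappa)$. Let $G_r$ have Hermite rank $\kappa$ for all large $r$, and let
\begin{equation}\label{cond}
\sigma_\kappa^{-2}(r)\sum_{k>\kappa}\sigma_k^2(r)=O(r^\gamma)
\quad\text{for some }\gamma\in\bigl(0,\min(\alpha,d-\alpha\kappa)\bigr).
\end{equation}
Then, as $r\to\infty$,
\begin{equation}\label{red}
\Var K_{r,\kappa}\sim J_{\alpha\kappa}\,\sigma_\kappa^2(r)\,r^{2d-\alpha\kappa}L^\kappa(r),\qquad
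\E(K_r-K_{r,\kappa})^2=o(\Var K_{r,\kappa}).
\end{equation}
The difference of $K_r/\sqrt{\Var K_r}$ and $K_{r,\kappa}/\sqrt{\Var K_{r,\kappa}}$ tends to zero in mean square. In particular, if one of them has a limit distribution, the other has the same limit distribution.
\end{theorem}

\begin{rem}
This contains Theorem~4 of \cite{lo}, which requires $o(r^{\gamma/2})$ in (\ref{cond}). The condition holds trivially when $G_r$ does not depend on $r$.
\end{rem}

\begin{assumption}\label{a2}
We have $\alpha<d$, and $\eta_1$ has a spectral density, that is, $B(\|x\|)=\int_{\R^d}\ee^{\ii\langle\lambda,x\rangle}f(\|\lambda\|)\dd\lambda$ with $f\ge0$. It satisfies
\[
f(u)\sim c_2\,u^{\alpha-d}L(1/u),\quad u\to0,\qquad
c_2:=\frac{\Gamma((d-\alpha)/2)}{2^\alpha\pi^{d/2}\Gamma(\alpha/2)} .
\]
\end{assumption}

Let $\mathcal K(\lambda):=\int_\Delta\ee^{\ii\langle\lambda,x\rangle}\dd x$, $\lambda\in\R^d$.

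\begin{theorem}\label{t2}
Let $\kappa\ge1$, and let Assumptions~\ref{a1} and~\ref{a2} hold with $\alpha\in(0,d/\kappa)$. Then, as $r\to\infty$,
\[
X_{\kappa,r}:=r^{\kappa\alpha/2-d}L^{-\kappa/2}(r)\int_{\Delta(r)}H_\kappa(\eta_1(x))\dd x
\]
converges in distribution to
\[
X_\kappa:=c_2^{\kappa/2}\int_{\R^{d\kappa}}'\mathcal K(\lambda_1+\dots+\lambda_\kappa)\,
\frac{W(\mathrm d\lambda_1)\cdots W(\mathrm d\lambda_\kappa)}{\|\lambda_1\|^{(d-\alpha)/2}\cdots\|\lambda_\kappa\|^{(d-\alpha)/2}} .
\]
The convergence holds jointly for any finite family of windows $\Delta$ and orders $\kappa<d/\alpha$.
\end{theorem}

This contains Theorem~5 of \cite{lo}. The next lemma evaluates the squared norm of the kernel of $X_\kappa$ and shows, in particular, that $X_\kappa$ exists. For $\kappa=2$ the identity can be found in \cite{lrt}.

\begin{lemma}\label{l2}
If $\kappa\ge1$ and $\alpha\in(0,d/\kappa)$, then
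\[
c_2^\kappa\int_{\R^{d\kappa}}|\mathcal K(\lambda_1+\dots+\lambda_\kappa)|^2\,
\frac{\mathrm d\lambda_1\cdots\mathrm d\lambda_\kappa}{\|\lambda_1\|^{d-\alpha}\cdots\|\lambda_\kappa\|^{d-\alpha}}=J_{\alpha\kappa}<\infty .
\]
\end{lemma}

We now turn to sojourn measures. In the next two theorems the level $a=a(r)$ may be constant or moving.

\begin{theorem}\label{t3}
Let Assumption~\ref{a1} hold with $p=n+1$ and $\alpha\in(0,d)$. Let $a(r)=O(r^{\gamma/n})$ for some $\gamma\in(0,\min(\alpha,d-\alpha))$. Then, as $r\to\infty$,
\[
\sqrt{2\pi}\,(1+a^2/n)^{n/2}\,
\frac{M_r\{T_n\}-|\Delta|r^d\,\Pp\{T_n(0)>a\}}{r^{d-\alpha/2}L^{1/2}(r)\sqrt{J_\alpha}}
\stackrel{\mathcal D}{\longrightarrow}\mathcal N(0,1).
\]
\end{theorem}

\begin{theorem}\label{t4}
Let Assumptions~\ref{a1} and~\ref{a2} hold with $p=m+n$ and $\alpha\in(0,d/2)$. Let $\liminf_{r\to\infty}a(r)>0$ and $a(r)=O(r^{2\gamma/n})$ for some $\gamma\in(0,\min(\alpha,d-2\alpha))$. Then, as $r\to\infty$,
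\[
\frac{M_r\{F_{m,n}\}-|\Delta|r^d\,\Pp\{F_{m,n}(0)>a\}}{a\,h(a)\,r^{d-\alpha}L(r)}
\stackrel{\mathcal D}{\longrightarrow}
\frac1m\sum_{j=1}^mX_{2,j}-\frac1n\sum_{j=m+1}^{m+n}X_{2,j},
\]
where the $X_{2,j}$ are independent copies of $X_2$.
\end{theorem}

\begin{rem}
For constant levels these are Theorems~6 and~7 of \cite{lo}. The constant written there as $c_2(d,\alpha)c_3(1,d,\alpha)$ equals $J_\alpha$ by Lemma~\ref{l2}. Theorems~10 and~11 of \cite{lo} are included too. Their cross-correlation matrix is assumed symmetric, orthogonal and positive semidefinite, so it is the identity.
\end{rem}

\begin{rem}
For moving levels we obtain Theorems~8 and~9 of \cite{lo}, with the growth exponents doubled, after two adjustments to their printed statements. The centring in Theorem~8 lacks a factor $1/2$, which is present in its proof. Theorem~9 is printed with $\gamma<\min(\alpha,d-\alpha)$, while its proof applies the reduction theorem with $\kappa=2$ and so requires $\gamma<\min(\alpha,d-2\alpha)$. Theorem~\ref{t4} covers even the printed range if $\alpha\le2d/5$. We do not claim the whole printed range for larger $\alpha$.
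\end{rem}

\section{Proofs of the results of Section~\ref{s5}}\label{s6}

\begin{proof}[Proof of Lemma~\ref{l1}]
Slow variation gives $b_r(z)\to z^{-\alpha}$ for every $z>0$. Fix $\delta>0$ with $(\alpha+\delta)s<d$. Potter's bound (\cite{bin}, Theorem~1.5.6) provides $t_0>0$ such that $B>0$ on $[t_0,\infty)$ and
\[
b_r(z)\le2\max(z^{-\alpha-\delta},z^{-\alpha+\delta})\qquad\text{if }r\ge t_0,\ rz\ge t_0 .
\]
If $r\ge t_0$ and $0<rz<t_0$, then $|B|\le1$ and the same bound give
\[
|b_r(z)|\le\frac1{B(r)}=\frac{b_r(t_0/r)}{B(t_0)}\le C(t_0/r)^{-\alpha-\delta}\le Cz^{-\alpha-\delta}.
\]
Thus $|b_r(z)|\le Cz^{-\alpha-\delta}$ for $0<z\le\operatorname{diam}\Delta$. As $J_{(\alpha+\delta)s}<\infty$, both claims follow by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The Hermite series of $G_r(\eta(x))$ converges in mean square uniformly in $x$, so $K_r=\sum_{k\ge\kappa}K_{r,k}$. By (\ref{orth}) the terms are centred and orthogonal, and
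\[
\Var K_{r,k}=\sigma_k^2(r)\,r^{2d}J[B^k(r\,\cdot)] .
\]
Since $J[B^\kappa(r\,\cdot)]=B^\kappa(r)J[b_r^\kappa]$, Lemma~\ref{l1} gives the first relation in (\ref{red}).

Choose $\theta$ with $\gamma/\alpha<\theta<\min(1,d/\alpha-\kappa)$. Then $|B|^k\le|B|^{\kappa+\theta}$ for all integers $k>\kappa$. By (\ref{cond}) and Lemma~\ref{l1},
\[
\frac{\E(K_r-K_{r,\kappa})^2}{\Var K_{r,\kappa}}
\le Cr^\gamma B^\theta(r)\,\frac{J[\,|b_r|^{\kappa+\theta}]}{J[b_r^\kappa]}
=O\bigl(r^{\gamma-\alpha\theta}L^\theta(r)\bigr)\to0 .
\]
By orthogonality, the correlation of $K_r$ and $K_{r,\kappa}$ equals $(\Var K_{r,\kappa}/\Var K_r)^{1/2}$. It therefore tends to $1$, which proves the remaining claim.
\end{proof}

The next two proofs rest on one identity. For an even function $v\ge0$ on $\R^d$, put
\[
q[v](\lambda_1,\dots,\lambda_\kappa):=\mathcal K(\lambda_1+\dots+\lambda_\kappa)\prod_{j=1}^\kappa\sqrt{v(\lambda_j)} .
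\]
Suppose that $v$ is integrable, and let $\hat v(x):=\int\ee^{\ii\langle\lambda,x\rangle}v(\lambda)\dd\lambda$. Since $|\mathcal K(\lambda)|^2=\int_\Delta\int_\Delta\ee^{\ii\langle\lambda,x-y\rangle}\dd x\dd y$, Fubini's theorem gives
\begin{equation}\label{norm}
\|q[v]\|_2^2=\int_\Delta\int_\Delta\hat v(x-y)^\kappa\dd x\dd y .
\end{equation}
Let $g(\lambda):=c_2\|\lambda\|^{\alpha-d}$. In this notation $X_\kappa=I_\kappa(q[g])$, and Lemma~\ref{l2} asserts that $\|q[g]\|_2^2=J_{\alpha\kappa}$.

\begin{proof}[Proof of Lemma~\ref{l2}]
For $A>0$ consider the following integrable mixture of Gaussian densities and its Fourier transform:
\[
v_A(\lambda):=\int_0^A\frac{\ee^{-\|\lambda\|^2/(4t)}}{(4\pi t)^{d/2}}\,\frac{t^{\alpha/2-1}}{\Gamma(\alpha/2)}\dd t,\qquad
\hat v_A(x)=\int_0^A\ee^{-t\|x\|^2}\,\frac{t^{\alpha/2-1}}{\Gamma(\alpha/2)}\dd t .
\]
For $A=\infty$ the substitutions $u=\|\lambda\|^2/(4t)$ and $u=t\|x\|^2$ turn them into Gamma integrals, equal to $g(\lambda)$ and $\|x\|^{-\alpha}$ respectively. Hence $v_A\uparrow g$ and $\hat v_A(x)\uparrow\|x\|^{-\alpha}$ as $A\uparrow\infty$. Put $v=v_A$ in (\ref{norm}) and apply monotone convergence on both sides.
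\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $g_r(\lambda):=f(\|\lambda\|/r)/(r^dB(r))$, so that $\hat g_r(x)=b_r(\|x\|)$. The functions $\varphi_x(\lambda):=\ee^{\ii\langle\lambda,x\rangle}\sqrt{B(r)g_r(\lambda)}$ have unit norm. The Gaussian field $I_1(\varphi_x)$ has covariance $B(r\|x-y\|)$, and hence the same law as $\eta_1(rx)$. By (\ref{ito}),
\begin{equation}\label{rep}
X_{\kappa,r}=B^{-\kappa/2}(r)\int_\Delta H_\kappa(\eta_1(rx))\dd x
\stackrel{\mathcal D}{=}B^{-\kappa/2}(r)\int_\Delta I_\kappa(\varphi_x^{\otimes\kappa})\dd x=I_\kappa(q[g_r]).
\end{equation}
The last equality holds because the bounded linear map $I_\kappa$ commutes with the integral of the bounded continuous $\mathbf L_2$-valued function $x\mapsto\varphi_x^{\otimes\kappa}$.

By Assumption~\ref{a2}, for every $\lambda\ne0$,
\[
g_r(\lambda)\sim g(\lambda)\,L(r/\|\lambda\|)/L(r)\to g(\lambda).
\]
Thus $q[g_r]\to q[g]$ almost everywhere. By (\ref{norm}) and Lemmas~\ref{l1} and~\ref{l2},
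\[
\|q[g_r]\|_2^2=J[b_r^\kappa]\to J_{\alpha\kappa}=\|q[g]\|_2^2 .
\]
The product $q[g_r]\,\overline{q[g]}$ is non-negative, so Fatou's lemma yields
\[
\limsup_{r\to\infty}\|q[g_r]-q[g]\|_2^2
=2\|q[g]\|_2^2-2\liminf_{r\to\infty}\int_{\R^{d\kappa}}q[g_r]\,\overline{q[g]}\le0 .
\]
By the isometry, $I_\kappa(q[g_r])\to X_\kappa$ in mean square. The field $I_1(\varphi_x)$ does not depend on $\Delta$ or $\kappa$, so (\ref{rep}) holds jointly for finitely many windows and orders. The joint convergence follows.
\end{proof}

The next example shows that the hypotheses do not always allow a majorant for the kernels.

\begin{example}
Let $d=1$, $\alpha\kappa<1$ and $0<\alpha<\beta<1$. The Cauchy covariance $(1+z^2)^{-\alpha/2}$ has a spectral density that is continuous away from zero and equivalent to $c_2|\lambda|^{\alpha-1}$ at zero, see \cite{lo13}. Therefore
\[
B(z)=\tfrac12(1+z^2)^{-\alpha/2}+\tfrac12(1+z^2)^{-\beta/2}\cos z
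\]
satisfies both assumptions, and $f(u)\to\infty$ as $u\to1$. For any $r_0$ we get $\sup_{r\ge r_0}g_r(\lambda)=\infty$ whenever $|\lambda|>r_0$. The family $q[g_r]$, $r\ge r_0$, is thus not dominated, but the proof above applies unchanged.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t3}]
Take $G_r(w):=\chi(T(w)>a)-\Pp\{T_n(0)>a\}$, so that $K_r=M_r\{T_n\}-\E M_r\{T_n\}$. This function is even in each of $w_2,\dots,w_{n+1}$. Hence only $C_{(1,0,\dots,0)}$ can be non-zero among the first-order coefficients. Let $Q$ be a chi-square variable with $n$ degrees of freedom. Integrating first in $w_1$, we obtain
\[
C_{(1,0,\dots,0)}=(2\pi)^{-1/2}\,\E\,\ee^{-a^2Q/(2n)}=(2\pi)^{-1/2}(1+a^2/n)^{-n/2}=\sigma_1(r).
\]
Also $\sum_k\sigma_k^2(r)=\Pp\{T_n(0)>a\}\Pp\{T_n(0)\le a\}\le C(1+|a|)^{-n}$ by symmetry and (\ref{tailT}). The left-hand side of (\ref{cond}), with $\kappa=1$, is therefore at most $C(1+|a|)^n=O(r^\gamma)$. Since $K_{r,1}$ is a centred Gaussian variable, (\ref{red}) proves the theorem.
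\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Take $G_r(w):=\chi(F(w)>a)-\Pp\{F_{m,n}(0)>a\}$, so that $K_r$ is the numerator in the theorem. This function is centred and even in each variable. Its only possible non-zero coefficients of order at most two are therefore
\[
D_j:=\int_{F(w)>a}(w_j^2-1)\phi(w)\dd w,\qquad j=1,\dots,m+n .
\]
Changing the variance of the first $m$ coordinates from $1$ to $t$ multiplies $F$ by $t$. Hence
\[
\Pp\{F_{m,n}(0)>a/t\}=\int_{F(w)>a}t^{-m/2}\,\ee^{(1-1/t)(w_1^2+\dots+w_m^2)/2}\,\phi(w)\dd w .
\]
For $t\in[1/2,2]$ the $t$-derivative of the integrand is bounded by $C(1+\|w\|^2)\ee^{-\|w\|^2/4}$. So we may differentiate at $t=1$, which gives $a\,h(a)=(D_1+\dots+D_m)/2$. The same change in the last $n$ coordinates divides $F$ by $t$ and gives $-a\,h(a)=(D_{m+1}+\dots+D_{m+n})/2$. By symmetry within each group,
\[
D_j=\frac{2a\,h(a)}m\quad(j\le m),\qquad D_j=-\frac{2a\,h(a)}n\quad(j>m).
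\]

Thus $G_r$ has Hermite rank $2$, and $\sigma_2^2(r)=2(1/m+1/n)(a\,h(a))^2$. Since $\sum_k\sigma_k^2(r)\le\Pp\{F_{m,n}(0)>a\}$, (\ref{tailF}) bounds the left-hand side of (\ref{cond}) by $Ca^{n/2}=O(r^\gamma)$. By (\ref{red}), the variable in the theorem differs from
\[
\frac{K_{r,2}}{a\,h(a)\,r^{d-\alpha}L(r)}=\frac1m\sum_{j=1}^mX_{2,r}^{(j)}-\frac1n\sum_{j=m+1}^{m+n}X_{2,r}^{(j)}
\]
by a term tending to zero in mean square. Here $X_{2,r}^{(j)}$ is $X_{2,r}$ with $\eta_j$ in place of $\eta_1$. These variables are independent, and each converges in distribution to $X_2$ by Theorem~\ref{t2}. This completes the proof.
\end{proof}

\section{Conclusions}\label{s7}

The non-central limit theorem of \cite{lo} follows from one asymptotic relation for the covariance, Lemma~\ref{l1}, and one exact identity, Lemma~\ref{l2}. The first gives both the reduction principle and the limit of the norms of the spectral kernels. The second shows that no mass is lost in this limit. The asymptotic form of the spectral density is used only pointwise.

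Some questions are left open by this approach:
\begin{itemize}
\item whether a quantitative form of the Fatou step gives a short route to rates of convergence such as those in \cite{anh};
\item how fast the level $a(r)$ can grow before the conclusions of Theorems~\ref{t3} and~\ref{t4} fail;
\item whether the argument adapts to vector fields with general cross-correlations, as in \cite{maj2}.
\end{itemize}

\end{document}
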